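\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title[A short proof of the local Bertini theorem]
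{A short proof of the local Bertini theorem for normality in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give a short and elementary proof of the theorem of Ochiai and Shimomoto that general hyperplane sections preserve normality for complete local domains of mixed characteristic and depth at least 3. The proof estimates the height of one explicit ideal in a polynomial ring. The Euler derivation makes up for the missing derivative in the direction of $p$.
\end{abstract}

\maketitle

\section{Introduction}

Bertini theorems assert that good properties of a variety are inherited by most of its hyperplane sections. For a Noetherian local ring $(R,\fm)$, the sections are the rings $R/xR$ with $x \in \fm$. If $R_\fp$ is regular and $x \in \fp$, then $R_\fp/xR_\fp$ is regular as soon as $x$ lies outside the symbolic square $\fp^{(2)}:=\fp^2R_\fp \cap R$. The difficulty is to arrange this for all $\fp$ at once. The basic existence result is due to Flenner \cite{Fle}, whose argument in mixed characteristic was completed by Trivedi \cite{Triv}. We quote it only for comparison.

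\begin{theorem}[Flenner--Trivedi]
Every proper ideal $\fa$ of a Noetherian local ring contains an element lying outside $\fp^{(2)}$ for all primes $\fp \not\supseteq \fa$.
\end{theorem}

For applications to Iwasawa theory, Ochiai and Shimomoto \cite{OS} needed an explicit family of good sections. They considered the elements $\bx_a=\sum a_ix_i$, where the $x_i$ generate $\fm$ and the $a_i$ belong to a coefficient ring $A$, and imposed a condition only on the reduction $\Sp_A(a)$ of $a$ (see \S~\ref{topology} for the notation). Our purpose is to give a simpler proof of their result \cite[Main Theorem A]{OS}, which reads as follows.

\begin{maintheorem}[Local Bertini Theorem]
Consider a complete Noetherian local domain $(R,\fm,\bk)$ of mixed characteristic $p>0$, and assume that:
\begin{enumerate}
\item[$\mathrm{(1)}$] $A \to R$ is a coefficient ring;
\item[$\mathrm{(2)}$] $x_0,\ldots,x_d$ generate $\fm$ minimally;
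\item[$\mathrm{(3)}$] $\bk$ is infinite, $R$ is normal, and $\depth R \ge 3$.
\end{enumerate}
Then $\mathbb{P}^d(\bk)$ has a Zariski dense open subset $U$ such that $R/\bx_aR$ is a normal domain of mixed characteristic $p$ whenever $a \in \Sp_A^{-1}(U)$.
\end{maintheorem}

We also recover the companion result \cite[Theorem 4.3]{OS}: with no assumption on normality or depth, a general $\bx_a$ lies in the symbolic square of no prime.

The argument in \cite{OS} uses completed K\"ahler differentials, a lower bound for their number of generators at each prime, and Flenner's lemmas on basic elements. It continues with a count of chains in a catenary ring and a Noetherian induction based on generic freeness. The later variants of Horiuchi--Shimomoto \cite[Theorem 4.2]{HS} and Chen--Liu \cite[\S~2]{CL} rest on the same argument. We use none of these tools. Instead, we write down an ideal $J \subseteq R[X_0,\ldots,X_d]$ which vanishes at every pair $(\fp,a)$ with $\bx_a \in \fp^{(2)}$, and we check that $\Ht J \ge \dim R$. The ideal is defined by linear algebra over the fraction field of $R$. It controls all primes together, whether or not they contain $p$.

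Several ideas are borrowed. Testing symbolic squares by derivations, and deducing normality from Serre's criterion after avoiding finitely many primes, go back to \cite{Fle}. The universal linear form and the localization at $\fm R[X_0,\ldots,X_d]$ appear in \cite{OS}. The ideal $J$ is modelled on the conormal space of complex singularity theory, where a dimension count shows that a general hyperplane is not a limit of tangent hyperplanes (see \cite{Tei} and \cite{GK}). In mixed characteristic that count falls short by one. Our main observation is that the equation of the hyperplane itself supplies the missing condition (Lemma \ref{euler}). Its proof adapts the classical fact that, in characteristic zero, ideals stable under the Euler derivation are homogeneous.

Besides elementary properties of dimension, depth and regular local rings, we use only the following textbook results.
\begin{itemize}
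\item Localizations of a regular local ring are regular \cite[Theorem 19.3]{Mat}.
\item For a flat local map $(R,\fm) \to S$ of Noetherian local rings, $\dim S=\dim R+\dim S/\fm S$ \cite[Theorem 15.1]{Mat}.
\item A Noetherian ring is normal if and only if it satisfies $(R_1)$ and $(S_2)$; equivalently, each of its local rings of depth at most $1$ is regular \cite[Theorem 23.8]{Mat}.
\item The singular locus of a complete Noetherian local ring is closed \cite[6.12.7]{EGA}.
\end{itemize}

In \S~\ref{topology}, we fix the meaning of the word ``general''. In \S~\ref{conormal}, we construct $J$ and prove three lemmas about it. In \S~\ref{sectionmain}, we deduce the two theorems and give examples.

\section{Specialization map and general linear forms}
\label{topology}

Throughout, $(R,\fm,\bk)$ is a complete Noetherian local domain whose fraction field $K$ has characteristic $0$ and whose residue field $\bk$ is infinite of characteristic $p>0$. We fix minimal generators $x_0,\ldots,x_d$ of $\fm$ and a coefficient ring $A \subseteq R$. Thus $A$ is a complete discrete valuation ring with maximal ideal $pA$, and $A/pA=\bk$. We write $X$ for the list of variables $X_0,\ldots,X_d$, and a bar denotes reduction to $\bk$.

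A point of $\mathbb{P}^d(A)$ is represented by a vector $a=(a_0,\ldots,a_d) \in A^{d+1}$ with $\overline{a} \ne 0$, unique up to a factor in $A^\times$. We use the same letter for the point and the vector. The \textit{specialization map} $\Sp_A:\mathbb{P}^d(A) \to \mathbb{P}^d(\bk)$ sends $a$ to the class of $\overline{a}$. The element
$$
\bx_a:=\sum_{i=0}^d a_ix_i
$$
is determined by the point $a$ up to a unit.

\begin{definition}
A statement holds \textit{for general $a$} if there is a non-zero homogeneous polynomial $g \in \bk[X]$ such that it holds for every $a \in \mathbb{P}^d(A)$ with $g(\overline{a}) \ne 0$.
\end{definition}

These points form the set $\Sp_A^{-1}(U)$, where $U=\{g \ne 0\} \subseteq \mathbb{P}^d(\bk)$. The set $U$ is Zariski open, and it is dense because $\bk$ is infinite. Finitely many statements which hold for general $a$ do so simultaneously, since we can multiply the polynomials.

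\begin{lemma}
\label{avoid}
If $\fq \ne \fm$ is a prime of $R$, then $\bx_a \notin \fq$ for general $a$.
\end{lemma}

\begin{proof}
By Nakayama's lemma, the $\bk$-vector space $\fm/(\fq+\fm^2)$ admits a non-zero linear functional $\lambda$. The $x_i$ span this space, so $g:=\sum \lambda(x_i)X_i$ is non-zero. If $\bx_a \in \fq$, then $g(\overline{a})=\lambda(\bx_a)=0$.
\end{proof}

\section{Discussion on conormal vectors}
\label{conormal}

The ring $Q:=A[[T_0,\ldots,T_d]]$ is regular local of dimension $d+2$. Since $R$ is complete, $R=A+\fm$ and $\fm=(x_0,\ldots,x_d)$, the $A$-algebra map
$$
\varphi:Q \to R, \qquad T_i \mapsto x_i,
$$
is surjective. Its kernel $I$ is a prime ideal. For $f \in Q$, put
$$
\nabla f:=\big(\varphi(\partial f/\partial T_0),\ldots,\varphi(\partial f/\partial T_d)\big) \in R^{d+1}.
$$
The Leibniz rule takes the form $\nabla(fg)=\varphi(f)\nabla g+\varphi(g)\nabla f$.

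\begin{definition}
The space of \textit{conormal vectors} is the $K$-subspace $V \subseteq K^{d+1}$ spanned by the vectors $\nabla f$ with $f \in I$. We set
$$
P:=\{H \in R[X] \mid H(w)=0 \text{ for all } w \in V\}, \qquad F:=\sum_{i=0}^d x_iX_i,
$$
and $J:=P+FR[X]$.
\end{definition}

The first lemma relates $J$ to symbolic squares.

\begin{lemma}
\label{detect}
Let $\fp$ be a prime of $R$ and let $a \in \mathbb{P}^d(A)$. If $\bx_a \in \fp^{(2)}$, then $H(a) \in \fp$ for all $H \in J$.
\end{lemma}

\begin{proof}
Since $F(a)=\bx_a \in \fp$, we may assume $H \in P$. Put $\fP:=\varphi^{-1}(\fp)$ and $\ell:=\sum a_iT_i$, so that $\ell \in \fP$ and $\nabla \ell=a$. By hypothesis, $s\ell-f \in \fP^2$ for some $s \in Q \setminus \fP$ and $f \in I$. The Leibniz rule gives
$$
\varphi(s)\,a \equiv \nabla f \pmod{\fp}.
$$
Hence the vector $w:=\varphi(s)^{-1}\nabla f \in V$ has entries in $R_\fp$ and is congruent to $a$ modulo $\fp R_\fp$. As $H(w)=0$, we get $H(a) \in \fp R_\fp \cap R=\fp$.
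\end{proof}

The other two lemmas bound the height of $J$ from below.

\begin{lemma}
\label{height}
The ideal $P$ is a homogeneous prime, and $\Ht P \ge \dim R-1$.
\end{lemma}

\begin{proof}
Let $h:=\Ht I$. Since $Q_I$ is regular, $IQ_I$ is generated by $h$ elements $f_1,\ldots,f_h \in I$. For any $f \in I$, we can write $sf=\sum c_jf_j$ with $s \in Q \setminus I$ and $c_j \in Q$. Then $\varphi(s)\nabla f=\sum \varphi(c_j)\nabla f_j$ and $\varphi(s) \ne 0$. Therefore
$$
\dim_K V \le h \le d+2-\dim R.
$$
The ideal of the linear subspace $V$ in $K[X]$ is a homogeneous prime of height $d+1-\dim_K V \ge \dim R-1$. Its contraction to $R[X]$ is $P$. The two heights agree, because $K[X]$ is a localization of $R[X]$.
\end{proof}

\begin{lemma}
\label{euler}
The linear form $F$ does not belong to $P$.
\end{lemma}

\begin{proof}
Let $E:=\sum T_i\,\partial/\partial T_i$ be the Euler derivation of $Q$, and suppose that $F \in P$. Then $\varphi(Ef)=F(\nabla f)=0$ for all $f \in I$, that is, $E(I) \subseteq I$.

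Since $p \in \fm=(x_0,\ldots,x_d)$, the ideal $I$ contains a series $f=p+f_1+f_2+\cdots$, where $f_j$ is a form of degree $j$ in the $T_i$. As $Ep=0$ and $Ef_j=jf_j$, for every $n \ge 1$ the ideal $I$ also contains
$$
(1-E)(2-E)\cdots(n-E)f=n!\,\Big(p+(-1)^n\sum_{j>n}\binom{j-1}{n}f_j\Big).
$$
Apply $\varphi$ and cancel $n!$, which is possible in a domain of characteristic $0$. We find $p \in \fm^{n+1}$ for all $n$. Thus $p=0$ in $R$, a contradiction.
\end{proof}

\section{Main Theorems}
\label{sectionmain}

We first prove the statement on symbolic squares.

\begin{theorem}
\label{symbolic}
Let $R$, $A$ and $x_0,\ldots,x_d$ be as in \S~\ref{topology}. For general $a$, we have $\bx_a \notin \fp^{(2)}$ for all primes $\fp$ of $R$.
\end{theorem}

\begin{proof}
Let $S$ be the localization of $R[X]$ at $\fm R[X]$. It is flat over $R$ and $S/\fm S$ is a field, so $\dim S=\dim R$. By Lemmas \ref{height} and \ref{euler}, every prime of $R[X]$ containing $J$ has height at least $\dim R$. So no non-maximal prime of $S$ contains $JS$, and $\fm^NS \subseteq JS$ for some $N \ge 1$. Clearing denominators, we obtain $G \in R[X]$ with
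\begin{equation}
\label{key}
G \cdot \fm^N \subseteq J \qquad \text{and} \qquad \overline{G} \ne 0 \text{ in } \bk[X].
\end{equation}
Since $J$ is homogeneous, we may replace $G$ by a homogeneous component with non-zero reduction.

Suppose that $\overline{G}(\overline{a}) \ne 0$, so that $G(a)$ is a unit of $R$. If $\bx_a \in \fp^{(2)}$, then Lemma \ref{detect} and \eqref{key} give $G(a)\fm^N \subseteq \fp$, whence $\fp=\fm$. But $\bx_a \notin \fm^2=\fm^{(2)}$, because $\overline{a} \ne 0$ and the $x_i$ form a basis of $\fm/\fm^2$.
\end{proof}

The next result is the Main Theorem.

\begin{theorem}[Local Bertini Theorem]
\label{Bertini}
In the setting of \S~\ref{topology}, assume that $R$ is normal and $\depth R \ge 3$. Then, for general $a$, the ring $R/\bx_aR$ is a normal domain of mixed characteristic $p$.
\end{theorem}

\begin{proof}
\textbf{Step 1}: We choose the conditions on $a$. Let $\fa \subseteq \fm$ be an ideal defining the closed set $\Sing(R) \cup \{\fm\}$. By $(R_1)$ and $\dim R \ge 3$, we have $\Ht \fa \ge 2$. Take $0 \ne u \in \fa$. By $(S_2)$, the associated primes of $R/uR$ have height one, so some $v \in \fa$ avoids all of them. Thus $u,v$ is a regular sequence contained in every singular prime. Consider the finite set
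$$
\Sigma:=\Ass_R\big(R/(u,v)\big) \cup \Ass_R(R/pR).
$$
It does not contain $\fm$, since $\depth R \ge 3$. By Lemma \ref{avoid} and Theorem \ref{symbolic}, for general $a$ the element $x:=\bx_a$ lies in no member of $\Sigma$ and in the symbolic square of no prime. Fix such an $a$. In particular, $x \ne 0$.

\textbf{Step 2}: We verify Serre's criterion for $R/xR$. Let $\fp$ be a prime containing $x$ with $\depth R_\fp/xR_\fp \le 1$, so that $\depth R_\fp \le 2$. If $R_\fp$ were singular, we would have $u,v \in \fp$ and $\depth R_\fp/(u,v)R_\fp=0$. This would put $\fp$ in $\Sigma$, contrary to $x \in \fp$. So $R_\fp$ is regular, and $R_\fp/xR_\fp$ is regular because $x \notin \fp^2R_\fp$. Hence $R/xR$ is normal. Being local, it is a domain.

\textbf{Step 3}: By Step 2, $xR$ is a prime of height one. If it contained $p$, it would be minimal over $pR$ and so belong to $\Sigma$, contrary to the choice of $x$. Thus $p \ne 0$ in the local domain $R/xR$, whose residue field is $\bk$. It therefore has mixed characteristic $p$.
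\end{proof}

We close with two examples, which are not needed for the proofs. The first shows how to compute an open set $U$ for the quadric considered in \cite[\S~4]{OS}.

\begin{example}
Let $p$ be odd, $R=A[[x_1,x_2,x_3]]/(x_1^2+x_2^2+x_3^2)$ and $x_0=p$. The space $V$ is spanned by $(1,0,0,0)$ and $(0,x_1,x_2,x_3)$. So $G=X_1^2+X_2^2+X_3^2$ lies in $P$ and satisfies \eqref{key}. With $u=x_1$ and $v=x_2$, the set $\Sigma$ consists of $(x_1,x_2,x_3)$ and $pR$. Hence the Main Theorem holds with
$$
U=\{X_0(X_1^2+X_2^2+X_3^2) \ne 0\} \subseteq \mathbb{P}^3(\bk).
$$
\end{example}

The second shows that $F$ cannot be omitted from $J$.

\begin{example}
Let $p$ be odd and $R=A[[x_0,x_1]]/(x_0x_1-p)$. This ring is regular of dimension $2$, and $V=K \cdot (x_1,x_0)$. For $a_0,a_1 \in A^\times$, the height-one prime $\fp_a:=(a_0x_0-a_1x_1)$ does not contain $x_1$, and
$$
a \equiv \frac{a_0}{x_1}\,(x_1,x_0) \pmod{\fp_aR_{\fp_a}}.
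$$
So $H(a) \in \fp_a$ for all $H \in P$, and \eqref{key} cannot hold with $P$ in place of $J$. On the other hand, $J$ contains both $x_0X_0-x_1X_1$ and $x_0X_0+x_1X_1$, so \eqref{key} holds with $G=X_0X_1$ and $N=1$.

In the language of \cite{OS}, the congruence says that $d\bx_a$ is not basic at $\fp_a$, a prime which moves with $\Sp_A(a)$. The proof of \cite[Theorem 4.3]{OS}, as written in the arXiv version, passes through the claim that $d\bx_a$ is basic outside a finite set of primes independent of the general point $a$. That intermediate claim fails for this ring. The statement of their theorem is unaffected, by Theorem \ref{symbolic}.
\end{example}

\end{document}
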